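# Optimal topological superfluid in the two-dimensional attractive Fermi-Hubbard model with Rashba spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Within the zero-temperature mean-field theory of the attractive Fermi-Hubbard model with Rashba spin-orbit coupling (SOC), we maximize the excitation gap of the topological superfluid over the SOC strength $\lambda$, the Zeeman field $h$ and the chemical potential together. The problem is solved analytically at weak and at strong attraction. At weak attraction the best state has Chern number two and is half filled. Its gap is asymptotically the whole van Hove enhanced gap $\Delta_0$ of the model without SOC and field, and we obtain the leading correction and the optimal $\lambda$ and $h$. At any attraction the gap is at most $4\varphi^{-5/2}t\approx1.20t$ for Chern number two, where $\varphi$ is the golden ratio, and at most $2t$ for Chern number one. Ground states saturate both bounds at strong attraction. For Chern number one, the best weak-coupling gap is $t(\Delta_0/t)^{1.686\ldots+o(1)}$, reached by doping to a saddle point of the band.

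## 1. Introduction

An s-wave superfluid can become topological when Rashba SOC and a Zeeman field act together [1]. On the square lattice its Chern number is known in terms of the pairing amplitude [2]. The state is protected by its quasiparticle excitation gap, so one wants to know which parameters make this gap largest. For proximity-induced pairing in the continuum, this was studied by Alicea [3] and by Potter and Lee [4], who found that strong SOC retains nearly the full parent gap. Pöyhönen and coworkers proved that the Zeeman energy must exceed the pairing amplitude by at least the excitation gap [5]. In an optical lattice, however, the pairing is self-consistent and depends on the SOC and the field themselves.

Yu and coworkers computed the self-consistent ground state at half-filling for selected SOC strengths and found a superfluid with Chern number two [6]. Dynamical mean-field and cluster calculations at low filling gave a transition temperature that is non-monotonic in the SOC [7, 8]. The splitting of the van Hove singularity by SOC and its effect on pairing were examined in [9, 10]. Han, Yuan and Zhao mapped the $h$–$\lambda$ plane numerically at $t/U=0.3$ and $T/U=0.001$ [11]. They found a dome-shaped topological region that is widest at $\lambda/U=0.61$ and shrinks with doping. These studies treat particular interaction strengths or cuts through parameter space. They do not show how large the topological gap can be, or where the global optimum lies.

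In this work we answer both questions at weak and strong attraction, with matching upper and lower bounds. We use the uniform mean-field theory of [11] at zero temperature. In place of the width of the topological region we optimize the excitation gap $G$. It combines the two criteria of [11], because it is bounded both by the pairing amplitude and by the distance in $h$, at fixed pairing, to the nearest phase boundary.

Section 2 introduces the model and section 3 states the results for the half-filled phase. They are derived from the band structure in section 4 and from the density of states (DOS) in section 5. Section 6 treats the doped phases, and section 7 is a summary.

## 2. Mean-field description

Let $t$ be the hopping, $U>0$ the on-site attraction, $\mu$ the chemical potential and $\Delta\ge0$ the pairing amplitude, and take $\lambda,h>0$. Write
$$u=\cos k_x+\cos k_y,\quad \sigma=\sin^2k_x+\sin^2k_y,\quad g=\lambda\sqrt\sigma,\quad b=\sqrt{h^2+g^2},\quad \xi=-2tu-\mu .$$
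The quasiparticle spectra are [2, 11]
$$E_{1,2}^2=\xi^2+\Delta^2+b^2\pm2\sqrt{\xi^2b^2+h^2\Delta^2},\tag{1}$$
and $G=\min_{\bf k}E_2$. Put $e=(E_1+E_2)/2$ and let $\langle\cdot\rangle$ be the Brillouin-zone average. A ground state at given $(\lambda,h,\mu)$ is a global minimizer of $\Omega(\Delta)=\Delta^2/U-\langle e\rangle$. If $\Delta>0$, it obeys the gap equation
$$1/U=\chi(\Delta)\equiv\langle\chi_{\bf k}\rangle,\qquad \chi_{\bf k}=\partial e/\partial\Delta^2 .\tag{2}$$

In the derivations we set $2t=1$. Only $\xi^2$ enters, so after a shift of $\bf k$ by $(\pi,\pi)$, if needed, we may take $\xi=u-\mu$ with $\mu\ge0$. The symbol $\lesssim$ hides a constant independent of the parameters.

Define
$$Z=\xi^2+\Delta^2-b^2,\qquad P=E_1E_2=\sqrt{Z^2+4\Delta^2g^2},\qquad T_{\bf k}=\frac{g^2}{2eP}.$$
From $2e^2=\xi^2+\Delta^2+b^2+P$ we get $\chi_{\bf k}=[1+(Z+2g^2)/P]/4e$. Therefore
$$e\ge\max\big(\sqrt{\xi^2+\Delta^2},\,b\big),\quad P\ge\max(|Z|,\,2\Delta g,\,eG),\quad T_{\bf k}\le\chi_{\bf k}\le\frac1{2e}+T_{\bf k}\le\frac1\Delta .\tag{3}$$
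In particular $\Delta\le U$.

The SOC vanishes at ${\bf k}_+=(0,0)$, at ${\bf k}_-=(\pi,\pi)$ and at the two points ${\bf k}_M=(\pi,0),(0,\pi)$. At these points $E_2=|h-\sqrt{\xi^2+\Delta^2}|$, and we call a point *inverted* if $Z<0$ there. With $p=\sqrt{h^2-\Delta^2}$, the classification of [2] says that the Chern number $\mathcal C$ is nonzero in exactly three regions:

| region | condition | inverted points | $\lvert\mathcal C\rvert$ |
|---|---|---|---|
| A | $\mu<p<2-\mu$ | ${\bf k}_M$ | 2 |
| B | $\lvert2-\mu\rvert<p<\mu$ | ${\bf k}_+$ | 1 |
| B′ | $\max(\mu,2-\mu)<p<2+\mu$ | ${\bf k}_+,{\bf k}_M$ | 1 |

Let $G_n(U)$ be the supremum of $G$ over all $(\lambda,h,\mu)$ and all ground states with $|\mathcal C|=n$. Our upper bounds use at most equation (2). They therefore also hold for metastable solutions and for calculations at fixed density.

The reference scale is the gap $\Delta_0$ at $\lambda=h=\mu=0$. Let $f(x)=\frac12(x^2+\Delta^2)^{-1/2}$. The square-lattice DOS is $\pi^{-2}\ln(8/|u|)+O(|u|)$, so
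$$\chi_0(\Delta)\equiv\langle f(u)\rangle=\frac1{2\pi^2}\ln^2\frac{16}\Delta+O(1)\qquad(\Delta\le1).\tag{4}$$
Thus $L\equiv\ln(32t/\Delta_0)=2\pi\sqrt{t/U}+o(1)$ as $U/t\to0$; see [12] for a sharper expansion.

## 3. Optimal point in the $h$–$\lambda$ plane at half-filling

The topological superfluid at half-filling, $\mu=0$, belongs to region A. The next two theorems optimize over all of this region, including $\mu\neq0$.

**Theorem 1 (weak attraction).** Let $x_*=\sqrt{2L/\ln L}$ and $\eta_*=\ln(2x_*)$. As $U/t\to0$,
$$\ln\frac{\Delta_0}{G_2}=\frac{\eta_*^2+\eta_*+o(\eta_*)}{2L},\qquad\text{so that}\qquad \frac{G_2}{\Delta_0}=1-(1+o(1))\frac{\ln^2L}{8L}.\tag{5}$$
The first formula is realized at exact half-filling. Every family of ground states with $|\mathcal C|=2$ that realizes it satisfies
$$\frac{\lambda^2}{2t\Delta_0x_*}\to1,\qquad \frac h{\Delta_0}\to2,\qquad \frac\mu{\Delta_0}\to0 .\tag{6}$$

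Two losses compete here. The SOC cuts off the van Hove singularity at the energy $\lambda^2/t$, which lowers $\ln\Delta$ by about $\ln^2(\lambda^2/t\Delta)/2L$. The field, which must be at least about $2\Delta$, polarizes the Fermi surface near ${\bf k}_M$ and lowers $\ln(G/\Delta)$ by about $t^2h^2/2\lambda^4$. The first loss grows with $\lambda$ and the second falls, so the gap has a dome whose top is (6). If $\lambda$ is instead held fixed in region A, lemma 2(a) below shows that the gap is at most $e^{-{\rm const}/U}$, far smaller than $\Delta_0$.

**Theorem 2 (arbitrary and strong attraction).** Let $\varphi=(1+\sqrt5)/2$. Every state with $|\mathcal C|=2$ satisfies
$$G\le\varphi^{-5/2}\,(4t-|\mu|).\tag{7}$$
As $U/t\to\infty$, $G_2\to4\varphi^{-5/2}t\approx1.201t$, and this limit is realized at half-filling. Every family of such ground states that realizes it satisfies
$$\mu\to0,\qquad h\to4\varphi^{-1/2}t,\qquad\Delta\to4\varphi^{-3/2}t,\qquad\lambda/U\to I/2,\tag{8}$$
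where $I=\langle\sigma^{-1/2}\rangle\approx1.29$.

The optimal ratio $\lambda/U$ therefore goes from an exponentially small value to about $0.64$ as the attraction grows. The value $0.61$ of [11] is close to this limit, although it refers to a different criterion and to a finite temperature.

## 4. Band structure and the strong-coupling optimum

Equation (1) gives
$$Q(E)\equiv(E^2-E_1^2)(E^2-E_2^2)=(g^2+h^2+\Delta^2-E^2-\xi^2)^2+4\big[\xi^2(\Delta^2-E^2)-h^2\Delta^2\big].\tag{9}$$
Two lower bounds follow, for every value of $g$:
$$E_2\ge\Delta\sqrt{1-h^2/\xi^2}\quad\text{if }|\xi|>h,\qquad E_2\ge h-\sqrt{\xi^2+\Delta^2}\quad\text{if }\xi^2+\Delta^2<h^2.\tag{10}$$
Indeed, for $E$ below the first bound the square bracket is positive. For $E$ below the second, $Q$ is positive at $g=0$ and increases with $g$.

**Proof of (7).** Put $a=2-\mu$. The energies at ${\bf k}_M$ and ${\bf k}_+$ give
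$$h\ge\sqrt{\mu^2+\Delta^2}+G\ge\Delta+G,\qquad (h+G)^2\le a^2+\Delta^2.\tag{11}$$
The inequality $h\ge\Delta+G$ is a case of [5]. The function $W=g^2+h^2+\Delta^2-G^2-\xi^2$ is positive at ${\bf k}_M$.

Suppose $W({\bf k}_+)\le0$. Then $W$ vanishes somewhere on the segment from ${\bf k}_M$ to ${\bf k}_+$, where $|\xi|\le a$. Put $\tau=G/\Delta$. At that point $Q(G)\ge0$ reads $\xi^2(1-\tau^2)\ge h^2$. Since $h\ge G(1+\tau)/\tau$,
$$G^2\le\xi^2\,\frac{\tau^2(1-\tau)}{1+\tau}\le\varphi^{-5}\xi^2.\tag{12}$$
The maximum over $\tau$ is attained only at $\tau=1/\varphi$.

Suppose instead $W({\bf k}_+)>0$. With (11) this gives $\Delta^2>G(h+G)\ge G(\Delta+2G)$, so $\Delta>2G$. Then $a^2\ge(\Delta+2G)^2-\Delta^2>12G^2$. This is stronger than (7), because $\varphi^5<12$. ∎

To saturate the bound we need a prescribed pairing amplitude to be the global minimizer of $\Omega$.

**Lemma 1.** Fix $(h,\mu,\Delta_1)$ in a topological region, with $\Delta_1>0$. As $U\to\infty$, one can choose $\lambda(U)\to\infty$ so that the ground-state amplitude tends to $\Delta_1$. Moreover, $\chi=I/2\lambda+O(\lambda^{-2})$ for large $\lambda$, locally uniformly in $(h,\mu,\Delta)$ with $\Delta>0$.

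*Proof.* Squaring $P=2e^2-\xi^2-\Delta^2-b^2$ gives
$$\frac{\Delta^2}{e^2-\xi^2}+\frac{g^2}{e^2-h^2}=1 .\tag{13}$$
When $g^2+\Delta^2$ is large, implicit differentiation yields
$$\chi_{\bf k}=\tfrac12(g^2+\Delta^2)^{-1/2}+O\big((g^2+\Delta^2)^{-3/2}\big).\tag{14}$$
Rescale $\bf k$ by $\lambda$ around the four zeros of $g$. By (3), (14) and dominated convergence,
$$\lambda^2\Big(\chi-\frac I{2\lambda}\Big)\to\Psi(\Delta)=\sum\psi,\qquad \psi=\frac1{4\pi}\int_0^\infty\Big(\chi_{\bf k}-\frac1{2g}\Big)\,dg^2 .$$
The sum runs over the four points, with $\xi$ frozen at its value there. The same bounds give the uniform error estimate.

At fixed $\xi$, equation (13) gives $\chi_{\bf k}\,dg^2=(e^2-h^2)(e^2-\xi^2)^{-1}de$. The lower limit of $e$ is $e_0=\max(h,\sqrt{\xi^2+\Delta^2})$, so
$$4\pi\psi=-e_0+(\xi^2-h^2)\int_{e_0}^\infty\frac{de}{e^2-\xi^2},\qquad 4\pi\frac{d\psi}{de_0}=-\frac{e_0^2-h^2}{e_0^2-\xi^2}.$$
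Thus $\psi$ is constant in $\Delta$ at an inverted point and strictly decreasing otherwise. A topological state has a non-inverted point. Hence $\Psi$ is non-increasing everywhere and strictly decreasing near $\Delta_1$.

By continuity we can choose $\lambda(U)\to\infty$ with $\chi(\Delta_1)=1/U$. Then
$$\lambda^2[\Omega(\Delta)-\Omega(\Delta_1)]\to-\int_{\Delta_1}^{\Delta}[\Psi(\Delta')-\Psi(\Delta_1)]\,2\Delta'\,d\Delta'$$
uniformly on each interval $[0,R]$. The bound $\chi_{\bf k}\le1/\Delta$ controls the endpoint $0$. The limit has its unique minimum at $\Delta_1$.

For $\Delta\ge R$ with $R$ large, (14) gives $\chi_{\bf k}\le\frac12(g^2+R^2/2)^{-1/2}$. Hence $\lambda^2(\chi-I/2\lambda)\le-R/(\sqrt2\pi)+o(1)$ uniformly in this range. For large $R$ this is below $\Psi(\Delta_1)$, so $\Omega$ is increasing there. ∎

Along this family $E_2\ge P/2e$ is large wherever $g$ is large. Where $g$ is bounded, $\xi$ tends to its value at one of the four points. So $\liminf G$ is at least the smallest of the bounds (10) at those points, provided one of them applies at each.

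**Proof of theorem 2.** Take $\mu=0$, $h=2\varphi^{-1/2}$ and $\Delta_1=2\varphi^{-3/2}$. At ${\bf k}_M$, (10) gives $h-\Delta_1=2\varphi^{-5/2}$. At ${\bf k}_\pm$ it gives $\Delta_1\sqrt{1-1/\varphi}=2\varphi^{-5/2}$. Together with (7), this proves the limit.

Conversely, asymptotic equality in (7) and (12) forces $\mu\to0$, $\tau\to1/\varphi$ and the stated limits of $h$ and $\Delta$. At the zero of $W$ it forces $u\to2$ and $g^2\to4\varphi^{-3}$. Since $\sigma\to0$ there, $\lambda\to\infty$. Lemma 1 and (2) then give $\lambda/U\to I/2$. ∎

For weak attraction another form of the spectrum is more useful. Put $w=g/b$, $c=h/b$ and $\tilde\xi=\sqrt{\xi^2+c^2\Delta^2}$, so that $w^2+c^2=1$. Then
$$E_{1,2}^2=(\tilde\xi\pm b)^2+w^2\Delta^2.\tag{15}$$
In a topological state $\tilde\xi-b$ changes sign, and $E_2=w\Delta$ where it vanishes. In region A this happens on the zone edge from ${\bf k}_M$ to ${\bf k}_-$. There $\sigma\le2|u|\le2\tilde\xi$, so at the zero $b^2-h^2\le2\lambda^2b$ and $b\le2\lambda^2+h$. Therefore
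$$G^2\le\Delta^2\Big[1-\frac{h^2}{(2\lambda^2+h)^2}\Big]\qquad\text{in region A.}\tag{16}$$

## 5. Density of states and the weak-coupling optimum

Put $m=\max(\lambda^2,h)$ and $\ell=\ln(2+1/G)$. Near each ${\bf k}_M$, use the coordinates $X=2\sin(\delta k_x/2)$ and $Y=2\sin(\delta k_y/2)$, and let $\varrho^2=X^2+Y^2$. Then $u=\pm(X^2-Y^2)/2$ exactly, while $\sigma/\varrho^2$ and the Jacobian are $1+O(\varrho^2)$. Elsewhere $\varrho$ is extended comparably to the distance from the nearest ${\bf k}_M$.

The first estimate is uniform over the whole parameter space.

**Lemma 2.**

(a) In region B′, and in region A with $m\ge m_0>0$, one has $\chi\le C\ell$, where $C$ depends only on $m_0$.

(b) In region A, for fixed $K$ and small $m$, the discs $\varrho\le K\sqrt m$ contribute at most $C_K\ln(2+m/G)$ to $\chi$.

(c) In region B one has $\chi\lesssim\ell+J$, where
$$J=\int_\mu^{\mu+1}\frac{\sqrt s\,\ln(2+\beta/G)}{\beta\sqrt{|q|+\beta G/\lambda^2}}\,{\bf 1}_{s\le3}\,d\beta,\qquad s=\frac{\beta^2-p^2}{\lambda^2},\quad q=s+(\beta-\mu)^2-2(\beta-\mu).$$
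The term $J$ comes from the part $-1\le u\le0$ of the zone, with $\beta=\mu-u$.

*Proof.* In general let $\beta=|\xi|$, so that $Z=\lambda^2(s-\sigma)$. Define the shell $S=\{|s-\sigma|<\sigma/2\}$. Outside $S$, (3) gives $\chi_{\bf k}\le3/2e$. It therefore suffices to estimate the integral of $1/e$ and the integral of $T_{\bf k}$ over $S$. We always have $T_{\bf k}\le1/2G$.

We will use the following fact. Suppose $|u-u_0|\le1$, where $u_0$ is the value of $u$ at an inverted point. Then $\beta-p\le|u-u_0|\le\sigma$. On $S$ we have $\beta^2-p^2>\lambda^2\sigma/2$, and hence
$$e\ge\beta\ge\lambda^2/4.\tag{17}$$

*The corners $|u|\ge1$.* Write $(|\cos k_x|,|\cos k_y|)=(1-z\theta,\,1-z(1-\theta))$ with $z,\theta\in[0,1]$. The measure is $\lesssim dz\,d\theta/\sqrt{\theta(1-\theta)}$. Also $|u|=2-z$ and $\sigma=2z-\vartheta z^2$, with $\vartheta=\theta^2+(1-\theta)^2$. Since $e\ge\max(\beta,G)$, the integral of $1/e$ is $\lesssim\ell$.

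At a non-inverted corner, $v=\beta-\sqrt{p^2+g^2}$ satisfies $\partial_zv\le-1$ and $T_{\bf k}\le1/2|v|$. At an inverted corner, $Z$ is quadratic in $z$, negative at $z=0$, and has leading coefficient at least one. So $|Z|\ge z|z-z_1|$, where $z_1$ is its positive root, and (17) gives $T_{\bf k}\le4/|z-z_1|$ on $S$. Combined with $T_{\bf k}\le1/2G$, either case contributes $\lesssim\ell$.

*The strip $|u|\le1$.* In regions B and B′ we have $\beta+h\ge1$, so $e\gtrsim\bar e\equiv\beta+1$. In region A, (17) gives $e\gtrsim\bar e\equiv\beta+m$ on $S$. The integral of $1/e$ is bounded in all three parts of the lemma; in region A use $e\ge\max(h,\lambda\sqrt\sigma)$.

A change of variables from $(\cos k_x,\cos k_y)$ gives the joint density of $u$ and $\sigma$:
$$\rho(u,\sigma)=\frac{\sqrt2}{\pi^2\sqrt{(\sigma_+-\sigma)(\sigma-\sigma_-)(\sigma+u^2+2|u|)}},\qquad\sigma_-=2|u|-u^2,\quad\sigma_+=2-\frac{u^2}2 .$$
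On the strip $\sigma_+-\sigma_-\ge1/2$, so $\rho\lesssim\sigma^{-1/2}\sum_\pm|\sigma-\sigma_\pm|^{-1/2}$. On $S$ we have $T_{\bf k}\lesssim\sigma/[\bar e\max(|\sigma-s|,\delta)]$, with $\delta=\bar eG/\lambda^2$. Splitting the next integral at $|\sigma-s|=|s-\sigma_\pm|/2$ shows that
$$\int_{|\sigma-s|\le s}\frac{d\sigma}{|\sigma-\sigma_\pm|^{1/2}\max(|\sigma-s|,\delta)}\lesssim\frac{\ln(2+s/\delta)}{(|s-\sigma_\pm|+\delta)^{1/2}} .$$
Since $s/\delta\le\bar e/G$, each branch $u=\mu\pm\beta$, $\beta>p$, contributes at most a constant times
$$\sum_\pm\int\frac{\sqrt s\,\ln(2+\bar e/G)}{\bar e\,(|s-\sigma_\pm|+\delta)^{1/2}}\,d\beta .\tag{18}$$
Here $\beta$ ranges over an interval of length at most two, and $s\le3$.

For a fixed sign of $u$, each $s-\sigma_\pm$ is a quadratic polynomial in $\beta$ with leading coefficient at least $\lambda^{-2}$. At $\beta=p$, where $s=0$, these polynomials are non-positive, with one exception. The exception is $s-\sigma_-$ for $u<0$ in region B, whose branch starts at $u=\mu-p>0$. It gives the term $J$.

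Each other polynomial has a root $\beta_1\ge p$ and a root at most $p$. Its modulus is therefore at least $|\beta-\beta_1|(\beta-p)/\lambda^2$, and the integrand of (18) is
$$\lesssim\frac{\ln(2+\bar e/G)}{\sqrt{\bar e\,|\beta-\beta_1|}} .$$
This integrates to $O(\ell)$ when $\bar e$ is bounded below, proving (a) and (c). On the discs in (b) we have $\beta^2=p^2+\lambda^2s\le C_Km^2$ and $\bar e\ge m$, which gives (b). ∎

For small $m$ we compare $\chi$ more precisely with $\chi_0$.

**Lemma 3.** Let $\eta=\ln(2m/\Delta)$. There is $m_0>0$ such that the following hold for $m\le m_0$.

(a) In region A, $\;2\pi^2(\chi-\chi_0)\le-\eta^2+C[1+\eta+\ln(\Delta/G)]$.

(b) If $\mu\le h$ and $h/\lambda^2$ is small, then $\chi^-\le\chi\le\chi^+$ for all $\Delta>0$, where $\chi^\pm$ are non-increasing in $\Delta$. As $\lambda$, $h/\lambda^2$ and $\Delta/\lambda^2$ tend to zero,
$$2\pi^2(\chi_0-\chi^\pm)=\eta^2+o(\eta).$$

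*Proof.* Differentiating (15) gives
$$\chi_{\bf k}=\frac{w^2}4\Big(\frac1{E_1}+\frac1{E_2}\Big)+\frac{c^2}{4\tilde\xi}\Big(\frac{\tilde\xi+b}{E_1}+\frac{\tilde\xi-b}{E_2}\Big).$$
The second term lies between $0$ and $c^2/2\tilde\xi\le cf(\xi)$. For the first term, use
$$w^2(x^2+\Delta^2)\le x^2+w^2\Delta^2\le x^2+\Delta^2,\qquad 0\le\tilde\xi-|\xi|\le c\Delta,\qquad|f'/f|\le1/2\Delta .$$
With $F=\frac12[f(\xi+b)+f(\xi-b)]$, this yields
$$w^2\exp(-c/2)\,F\le\chi_{\bf k}\le w\exp(c/2)\,F+cf(\xi).\tag{19}$$
The weights on the right add up to at most $1+2wc$.

In the coordinates $(X,Y)$, the DOS of $u$ in the two discs of radius $R$ is $\pi^{-2}{\rm arccosh}(R^2/2|u|)$. For $\Delta\le R^2$ and $0<\theta\le1$ it follows that
$$\langle{\bf 1}_{\varrho\le R}f(u)\rangle=\frac{\ln^2(2R^2/\Delta)}{2\pi^2}+O\Big(1+R^2\ln\frac{2R^2}\Delta\Big),\qquad\langle{\bf 1}_{R\le\varrho\le(1+\theta)R}f(u)\rangle\lesssim\theta\ln\frac{2R^2}\Delta .\tag{20}$$

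*The far region $\mathcal F=\{\varrho\ge K\sqrt m\}$.* Let $K$ be large and $K\sqrt m$ small. Let $\omega(\sigma)$ be one of the weights in (19), so that $|\omega|+|\sigma\omega'|\lesssim1$. We claim that, for $j=0,\pm1$,
$$\big|\langle{\bf 1}_{\mathcal F}\,\omega\,[f(\xi+jb)-f(u)]\rangle\big|\lesssim1+K^{-1}(\eta+\ln K).\tag{21}$$

Cut off the shift $jb-\mu$ smoothly between $|u|=1/2$ and $|u|=3/4$. This changes the integral by $O(1)$. Now move each $\bf k$ along the gradient line of $u$ until $u$ has changed by the shift. On the strip $|\nabla u|=\sqrt\sigma\asymp\varrho$. The shift is $O(\sqrt m\,\varrho)$ and its gradient is $O(\sqrt m)$. So the map moves points by $O(\sqrt m)$, and its derivative is $1+O(\sqrt m/\varrho)$. For large $K$ it is a diffeomorphism onto a set that differs from $\mathcal F$ only within annuli of relative width $O(1/K)$.

This change of variables turns $f(\xi+jb)$ into $f(u)$. It changes the Jacobian and the weight by $O(\sqrt m/\varrho)$. Summing the second estimate of (20) over dyadic annuli proves (21).

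*Part (a).* Fix $K$. On an annulus of radius $R$ we have $wc\lesssim\min(\lambda R/h,\,h/\lambda R)$. Hence
$$\langle{\bf 1}_{\mathcal F}\,wc\,f(u)\rangle\lesssim1+\eta+\max(0,\ln(h/\lambda^2)).$$
By (16), the last term is $\lesssim1+\ln(\Delta/G)$. Now apply (19) and (21) on $\mathcal F$, lemma 2(b) on the discs, and (20) to the part of $\chi_0$ on the discs. This gives (a).

*Part (b).* Here $m=\lambda^2$. On $\varrho<\lambda$ we have $\xi^2-h^2\le u^2+2h|u|\le g^2/2$. Thus $Z\le\Delta^2-g^2/2$, which implies $P\ge g^2/4$ and $\chi_{\bf k}\le5/2g$. Define $\chi^\mp$ by integrating $0$ and $5/2g$ over these discs, and the two sides of (19) elsewhere. Both functions are non-increasing in $\Delta$, and these discs contribute $O(1)$.

For $\varrho\ge\lambda$ we have $c\lesssim h/\lambda\varrho$, and the weights add up to $1+O(c)$. By (21), the region $\mathcal F$ contributes $\langle{\bf 1}_{\mathcal F}f(u)\rangle+O(1+K^{-1}(\eta+\ln K))$.

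In the remaining annuli put $(X,Y)=\lambda r(\cos\theta,\sin\theta)$ with $1\le r\le K$. There $c\to0$. The functions $(\xi\pm b)/\lambda^2$ converge in $C^2$ to $\frac12r^2\cos2\theta\pm r$, up to a rotation by $\pi/2$. The zero sets of these limits are regular curves, which meet $r=K$ transversally and avoid $r=1$. Their DOS at zero is
$$\int r\,dr\,d\theta\;\delta\big(\tfrac12r^2\cos2\theta\pm r\big)=4\int_2^K\frac{dr}{\sqrt{r^2-4}}=4\ln K+O(K^{-2}).$$
By the coarea formula, the annuli contribute $[4\ln K+O(K^{-2})+o(1)]\,\eta/2\pi^2+O_K(1)$. With (20) we obtain
$$2\pi^2(\chi_0-\chi^\pm)=(\eta+2\ln K)^2-4\eta\ln K+O(\eta/K)+o(\eta)+O_K(1).$$
Since $K$ is arbitrary, (b) follows. ∎

**Proof of theorem 1.** *Lower bound on $G_2$.* Take $\mu=0$, $h=2\Delta_0$ and $\lambda^2=x_*\Delta_0$. For $\ln(\Delta_0/\Delta)=O(\eta_*^2/L)$, lemma 3(b) and (4) give
$$2\pi^2(\chi^\pm-1/U)=2L\ln(\Delta_0/\Delta)-\eta_*^2+o(\eta_*).$$
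Because $\chi^\pm$ are monotone, $\Omega$ decreases below a narrow window of $\Delta$ and increases above it. Every ground state lies in this window, where
$$2L\ln(\Delta_0/\Delta)=\eta_*^2+o(\eta_*).$$
In particular $h>2\Delta$, and the state is in region A.

We bound (15) in three cases.

- If $|u|\ge3\lambda$, then $b\le2\lambda$ and $E_2\ge\lambda>\Delta$.
- If $|u|b\le g^2$, then $b-\tilde\xi\ge b-|u|-c\Delta\ge c(h-\Delta)\ge c\Delta$. Hence $E_2\ge\Delta$.
- Otherwise $b>\lambda^2\sigma/|u|\ge\lambda^2(2-3\lambda)$. Hence $c\le(1+o(1))/x_*$ and $E_2\ge\Delta\sqrt{1-c^2}$.

It follows that $2L\ln(\Delta/G)\le(1+o(1))L/x_*^2=\eta_*+o(\eta_*)$. Adding the two losses gives the required lower bound.

*Upper bound on $G_2$.* Consider solutions of (2) in region A with $\gamma\equiv\ln(\Delta_0/G)\le\eta_*^2/L$; the others are worse than the state just constructed. Put $d=\ln(\Delta/G)\ge0$. Since $\chi=1/U\asymp L^2$ and $\ell\lesssim L$, lemma 2(a) forces $m<m_0$. Lemma 3(a) and (4) give
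$$(d-\gamma)\big[L+\ln(16/\Delta)\big]+\eta^2\le C(1+\eta+d).$$
Treating $d\le\gamma$ and $d>\gamma$ separately, we find $Ld+\eta^2\lesssim\ln^2L$. Hence $\Delta/\Delta_0\to1$, $m\to0$ and $d\to0$. By (16), $h/\lambda^2\to0$, and therefore also $\Delta/\lambda^2\to0$. Lemma 3(b) now applies and gives
$$2L\gamma=\eta^2+2Ld+o(\eta_*).$$

Put $H=h/\Delta$ and $r=\lambda^2/(x_*\Delta)$, so that $\eta=\eta_*+\ln r$. Equation (16) gives $2Ld\ge(1-o(1))\,\eta_*H^2/4r^2$. Therefore
$$\frac{2L\gamma-\eta_*^2}{\eta_*}\ge2\ln r+(1-o(1))\frac{H^2}{4r^2}-o(1)\ge1+2\ln\frac H2-o(1).$$
By (11), $H\ge\sqrt{1+\mu^2/\Delta^2}+\exp(-d)\ge2-o(1)$. This proves (5). Asymptotic equality requires $H\to2$, $\mu/\Delta\to0$ and $r\to1$, which is (6). ∎

## 6. Doping dependence of the optimum

Equation (7) shows that doping lowers the ceiling on the gap for $|\mathcal C|=2$, in line with the trend found in [11]. The phases with $|\mathcal C|=1$, whose vortices carry unpaired Majorana modes [1, 2], occur only at $\mu\ne0$ and behave differently.

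Let $y_*\approx0.5388$ be the unique root in $(0,1)$ of $y^4-3y^3+9y^2+7y-6$, and define
$$\kappa_*=\frac{\sqrt{1-y_*}\,(6y_*-1-y_*^2)}{2\sqrt2\,y_*(3-y_*)}\approx0.3517 .$$

**Theorem 3.** For every $U$ one has $G_1\le2t$, and $G_1\to2t$ as $U/t\to\infty$. As $U/t\to0$,
$$\frac{\ln(G_1/t)}{\ln(\Delta_0/t)}\to\kappa_*^{-1/2}\approx1.686 .\tag{22}$$
Every family of ground states with $|\mathcal C|=1$ that realizes (22) has $(\lambda,h,|\mu|)$ converging to one point, approximately $(3.53,\,1.56,\,2.44)\,t$.

*Proof. Strong attraction.* There is an inverted point and a non-inverted point whose values of $\xi$ differ by $2$. The two values of $E_2$ there add up to at most $2$, so $G\le1$.

Now apply lemma 1 with large $\mu$, $h=\mu-\frac12$ and $\Delta_1=\sqrt\mu$, which lies in region B. The bounds (10) are $h-\sqrt{(\mu-2)^2+\mu}$ at ${\bf k}_+$ and $\sqrt{1-1/4\mu}$ at ${\bf k}_M$, and the bound at ${\bf k}_-$ is larger than the latter. Both tend to $1$ as $\mu\to\infty$. Letting first $U\to\infty$ and then $\mu\to\infty$ proves $G_1\to2t$.

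*Weak attraction, upper bound on $G_1$.* Take a sequence of solutions with $U\to0$. We show that $\ell\to\infty$ and $2\pi^2\chi\le(\kappa_*+o(1))\ell^2$. Region B′ has $\chi\lesssim\ell$, so only the term $J$ in region B needs attention.

In region B we have $\mu>1$ and $p>\mu-2$, so $s\le\min(3,6\mu/\lambda^2)$ in $J$. The polynomial $q$ has leading coefficient $1+\lambda^{-2}$. For any monic quadratic $\tilde q$, the integral of $(|\tilde q|+\delta)^{-1/2}$ over a unit interval is $\lesssim\ln(2+1/\delta)$. Hence
$$J\lesssim\min\Big(\frac\lambda\mu,\frac1\mu,\frac1{\lambda\sqrt\mu}\Big)\ln\Big(2+\frac\mu G\Big)\ln\Big(2+\frac{1+\lambda^2}G\Big).$$
This gives $\chi\lesssim\ell^2$, so $\ell\to\infty$. It also gives $J=o(\ell^2)$ if $\lambda\to0$, $\lambda\to\infty$ or $\mu\to\infty$.

Otherwise, pass to a subsequence on which $(\lambda,p,\mu)$ converges with $\lambda>0$. Away from a double zero of the limiting $q$, the contribution to $J$ is $O(\ell)$. Near a double zero with $s=0$, the factor $\sqrt s$ makes it $o(\ell^2)$. A double zero with $s>0$ means that, for some $y\in(0,1)$,
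$$\beta=\lambda^2y,\qquad\mu=(1+\lambda^2)y-1,\qquad p^2=\lambda^2\big[(1+\lambda^2)y^2-1\big].\tag{23}$$
Then $Z$ vanishes at four saddle points, namely $(\pi,\pm\arccos y)$ and their images under $k_x\leftrightarrow k_y$. Near the first two,
$$Z\simeq-\lambda^2(1+y)\,\delta k_x^2+(1+\lambda^2)(1-y^2)\,\delta k_y^2,\qquad\frac{g^2}{2\beta}\simeq\frac{1-y^2}{2y}.$$

Outside small neighbourhoods of the saddles the contribution to $\chi$ is $O(\ell)$. Inside them we use $T_{\bf k}\le g^2/[2\beta\max(|Z|,\beta G)]$ and the Morse lemma with parameters. The DOS of $X^2-Y^2$ on a disc is $\ln(1/|E|)+O(1)$. Its integral against $1/\max(|E-E_0|,\beta G)$ is at most $\ell^2+O(\ell)$, uniformly in the offset $E_0$. Summing over the four saddles and shrinking the neighbourhoods gives
$$2\pi^2\chi\le(\kappa+o(1))\,\ell^2,\qquad\kappa=\frac{\sqrt{1-y}}{y\lambda\sqrt{1+\lambda^2}}.\tag{24}$$

It remains to maximize $\kappa$, which decreases with $a=1+\lambda^2$. The limit point lies in the closure of region B, so $p+\mu\ge2$. By (23) this means
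$$a\ge y^{-2},\qquad ya+\sqrt{(a-1)(y^2a-1)}\ge3 .$$
For $y\le1/3$, the first condition gives $\kappa^2\le y^2/(1+y)\le1/12$. For $y\ge1/3$, the second gives $a\ge8/(6y-1-y^2)$, so
$$\kappa^2\le\frac{(1-y)(6y-1-y^2)^2}{8y^2(3-y)^2}.$$
The derivative of the right side has the sign of $6-7y-9y^2+3y^3-y^4$, which is decreasing on $(0,1)$. The unique maximum is therefore $\kappa_*^2$, at $y=y_*$ and $a=8/(6y_*-1-y_*^2)$.

Since $2\pi^2\chi=L^2+O(1)$, we conclude that $\ell\ge(\kappa_*^{-1/2}-o(1))L$. Equality forces every limit point to be the maximizer. Also $h-p\le\Delta\le U\to0$, so (23) gives the stated parameters.

*Weak attraction, lower bound on $G_1$.* Fix $y=y_*$ and take $a$ slightly above its optimal value. Define $\mu$ and $h$ by (23), with $h$ in place of $p$. These parameters lie strictly inside region B for small $\Delta$.

Use $\chi_{\bf k}\ge T_{\bf k}$ and $P\le|Z|+2\Delta g$ near the saddles, where $e\to\beta$. The same integral gives $2\pi^2\chi\ge(\kappa-o(1))\ln^2\Delta$ as $\Delta\to0$. Hence $\Delta=0$ is not a minimum of $\Omega$. The ground state obeys (2) and $\Delta\le U$, so $\ln(1/\Delta)\le(\kappa^{-1/2}+o(1))L$. Finally, $Z$ stays away from zero near the zeros of $g$, so $G\ge\min P/2e\ge{\rm const}\cdot\Delta$. Letting $a$ decrease to its optimal value proves (22). ∎

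By theorems 1–3, the largest topological gap at weak attraction belongs to the half-filled phase with $|\mathcal C|=2$. At strong attraction it belongs to a doped phase with $|\mathcal C|=1$.

## 7. Summary

We have determined the optimal excitation gap of the self-consistent topological superfluid on the square lattice, over all SOC strengths, Zeeman fields and chemical potentials:

| | $U/t\to0$ | $U/t\to\infty$ |
|---|---|---|
| $\lvert\mathcal C\rvert=2$ | $\Delta_0\,[1-(1+o(1))\ln^2L/8L]$ | $4\varphi^{-5/2}t$ |
| $\lvert\mathcal C\rvert=1$ | $t\,(\Delta_0/t)^{1.686\ldots+o(1)}$ | $2t$ |

The entries in the last column are also upper bounds at every $U$. At weak attraction, making the half-filled superfluid topological costs a vanishing fraction of its gap, provided the SOC and the field are tuned according to (6).

These results concern uniform zero-temperature mean-field theory. They do not include Hartree terms, fluctuations, or competing orders such as the charge density wave that is degenerate with the superfluid at half-filling [13]. At intermediate attraction we give upper bounds but not the exact optimum.
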